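# Unique continuation for time-fractional diffusion without initial conditions: the sharp Gevrey threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a solution of a multi-term time-fractional diffusion equation of leading order $\alpha\in(0,1)$ vanishes on $(0,T)\times\omega$, and nothing is known about its initial or boundary values. We prove that it vanishes identically if the coefficients are of Gevrey class $2/\alpha$ in time at $t=0$. This holds in every dimension, with Lipschitz leading coefficients. The exponent is sharp: for every $s>2/\alpha$ there is a counterexample with real $C^\infty$ coefficients of Gevrey class $s$ in time. The same threshold governs the inverse source problem for sources $R(t,x)f(x)$. For $1<\alpha<2$, unique continuation fails even with constant coefficients.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and connected. We study

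$$\sum_i q_i\partial_t^{\alpha_i}u=L(t)u:=\sum_{j,l}a^{jl}(t,x)\partial_j\partial_lu+b(t,x)\cdot\nabla u+b_0(t,x)u\quad\text{in }(0,T)\times\Omega. \tag{1.1}$$

The sum on the left is finite, $q_i>0$, $1>\alpha=\alpha_1>\alpha_2>\dots>0$, and the derivatives are Caputo derivatives. Locally in $x$, the real symmetric matrix $A=(a^{jl})$ is uniformly elliptic and Lipschitz in $(t,x)$, and $b,b_0$ are bounded.

Put $\Phi(p)=\sum q_ip^{\alpha_i}$. A *solution* is a function $u\in L^2(0,T;H^2_{\rm loc})$ such that, for some $u_0\in L^2_{\rm loc}$, the equation $\Phi(\partial_t)(u-u_0)=Lu$ holds in distributions on $(-\infty,T)\times\Omega$. Here $u-u_0$ and $Lu$ are extended by zero to $t<0$, and $\Phi(\partial_t)$ is the causal convolution with Laplace multiplier $\Phi$. If $u$ is absolutely continuous in $t$ and $u(0)=u_0$, this is the usual Caputo equation.

The *classical unique continuation property* (UCP) says that a solution vanishing on $(0,T)\times\omega$, with $\omega\neq\emptyset$ open, vanishes on $(0,T)\times\Omega$. No initial or boundary condition is imposed. For parabolic equations this is well known [SS].

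### Previous results

- **Zero initial data.** Unique continuation was obtained for $\alpha=1/2$ in [XCY, CLN]. Lin and Nakamura [LN1, LN2] treated general orders, reaching multi-term equations with smooth time-dependent coefficients.
- **A homogeneous condition on the whole boundary.** For time-independent coefficients, see [SY, JLLY, JLPY].
- **Neither condition.** Li and Yamamoto [LY] proved the UCP for $\partial_t^\alpha-\partial_x^2$ in one dimension, and asked about higher dimensions and variable coefficients. Li, Liu and Yamamoto [LLY] added a time-independent potential and treated sources $\rho(t)f(x)$, still in one dimension.

Theorem 1.2 of [LN3] (arXiv version) asserts the UCP for all $C^\infty$ coefficients and all orders in $(0,2)$. Theorems 2 and 3 below show that this assertion is false for the Caputo derivative based at $t=0$, which is the one written in formula (2.2) of that paper. That formula replaces the memory integral at a fixed spatial point by an integral at fixed values of new, time-dependent coordinates. The two integrals differ. We use no result of [LN1, LN2, LN3].

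### New results

Say that $g(t,x)$ belongs to $G^s$ if, locally in $x$, there are bounded functions $g_j$ and a constant $C$ such that

$$\Big|g(t,x)-\sum_{j<N}g_j(x)t^j\Big|\le C^{N+1}N!^{\,s-1}t^N\qquad(N\ge0,\ 0<t<T).$$

This restricts $g$ only as $t\to0$. It holds if $g$ is bounded and $|\partial_t^jg|\le C^{j+1}j!^s$ for small $t$. In particular, it holds for time-independent coefficients.

**Theorem 1.** *Let $0<\alpha<1$, $n\geq1$, and let the coefficients of $L$ belong to $G^{2/\alpha}$.*

*(a) If a solution of (1.1) vanishes on $(0,T)\times\omega$, then $u=0$ on $(0,T)\times\Omega$ and $u_0=0$.*

*(b) Let $R\in G^{2/\alpha}$, with $1/R_0$ locally bounded, and let $f\in L^2_{\rm loc}(\Omega)$. Suppose $u$ solves $\sum q_i\partial_t^{\alpha_i}u=Lu+R(t,x)f(x)$ with $u_0=0$, and $u=0$ on $(0,T)\times\omega$. Then $f=0$ and $u=0$.*

*(c) If $u_0=0$ is known in (a), the Gevrey hypothesis is unnecessary.*

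**Theorem 2.** *Let $0<\alpha<1$ and $s>2/\alpha$. There are an interval $\Omega=(-x_0,x_0)$ and real functions $b,b_0\in C^\infty([0,T]\times\overline\Omega)$, flat at $t=0$, with*
$$|\partial_t^jb|+|\partial_t^jb_0|\le C^{j+1}j!^s,$$
*such that $\sum q_i\partial_t^{\alpha_i}u=u_{xx}+bu_x+b_0u$ has a real solution $u\not\equiv0$ vanishing for $x\le0$.*

*Likewise, Theorem 1(b) fails for $L=\partial_x^2$ and some complex-valued $R\in C^\infty\cap G^s$ with $R_0=1$.*

**Theorem 3.** *For $1<\alpha<2$, the Caputo equation $\partial_t^\alpha u=u_{xx}$ on $(0,T)\times\mathbb R$ has a real solution $u\not\equiv0$ vanishing for $x\le0$.*

These counterexamples are classical solutions. They are smooth in $x$ with values in $H^\alpha(0,T)$, so they lie in the class $H^{\alpha,2}$ of [LN3]. Adding dummy variables gives examples in every dimension.

### Method

The substitution $k=\Phi(p)^{1/2}$ turns (1.1) into a wave equation with memory in a new time $\tau$. The condition $G^{2/\alpha}$ makes the memory operator converge (§4). We must then continue this wave across a surface that is not pseudoconvex, with unknown initial data. We first show that the wave is analytic in $\tau$ once $\tau$ is large compared with the distance to $\omega$ (§5). This continues its Laplace transform across the imaginary axis. A Bergman-space estimate then controls high frequencies, and a Carleman inequality controls low frequencies (§6).

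Several ingredients have known sources. The substitution is that of subordination theory [P]. Using analyticity in time to avoid pseudoconvexity goes back to Robbiano [R] and Tataru [T], whose theorems do not cover memory terms. Reflecting in time and recovering $f$ by an energy inequality follows [BK, IY].

Throughout, $\beta=2/\alpha-1>1$, except in the proof of Theorem 3. Unmarked norms are $L^2$ norms. Constants never depend on the large parameters $\lambda,\mu,k$.

## 2. Reduction and a Carleman inequality

All parts of Theorem 1 concern an equation

$$\Phi(\partial_t)u-L(t)u=\varrho(t)R(t,x)f(x),\qquad u=0\ \text{ for }t<0. \tag{2.1}$$

In (a), $f=u_0$, $R=1$ and $\varrho=\sum q_it^{-\alpha_i}/\Gamma(1-\alpha_i)$, with Laplace transform $\hat\varrho=\Phi/p$. In (b), $\varrho=1$ and $\hat\varrho=1/p$. Replacing $f$ by $R_0f$, we assume $R_0=1$.

Let $\Omega_0$ be the largest open set with $u=0$ on $(0,T)\times\Omega_0$. By (2.1), $f=0$ there. If $\Omega_0\ne\Omega$, some ball $\omega\subset\Omega_0$ has a boundary point in $\Omega\setminus\Omega_0$. It suffices to show that $u$ vanishes near this point for all $t<T$.

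Fix $\eta>0$ small in terms of the ellipticity constants. We apply a rigid motion and a dilation, which only multiplies $\Phi$ by a constant, to arrange the following:

- the point is $0$;
- $\omega$ has radius at least $2/\eta$ and is tangent to $\{x_n=0\}$ from below;
- $|\nabla_xA|\le\eta$ on a ball $B\Subset\Omega$ centred at $0$, of radius at most $\eta$.

We may shrink $B$ later. Put

$$\psi=-x_n+\tfrac12x_n^2-\eta|x'|^2,\qquad O_d=\{x\in B:\psi>-d\}.$$

On $B\setminus\omega$ we have $x_n\ge-\eta|x'|^2/2$, and hence $\psi\le-c|x|^2$. For small $d$, choose $\chi_d\in C_c^\infty(O_d)$ with $0\le\chi_d\le1$, equal to $1$ near $\{x\in B\setminus\omega:\psi\ge-d/2\}$. For $h$ vanishing on $\omega$, and with $A$ frozen at any time, define

$$h^\sharp=e^{\mu\psi}\chi_dh,\qquad P=-e^{\mu\psi}\operatorname{div}A\nabla\,e^{-\mu\psi},\qquad \|v\|_\mu=\mu^2\|v\|+\mu\|\nabla v\|+\|\nabla^2v\|.$$

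The identities $(-\operatorname{div}A\nabla h)^\sharp=Ph^\sharp$ and $(\partial^\nu h)^\sharp=(\partial-\mu\nabla\psi)^\nu h^\sharp$, $|\nu|\le2$, hold up to *cutoff errors* of norm at most

$$C_d\,e^{-d\mu/2}\|h\|_{H^1(O_d)}. \tag{2.2}$$

Thus, up to such errors, a second-order term with bounded coefficients contributes $O(\|h^\sharp\|_\mu)$. A first-order term contributes $O(\|\nabla h^\sharp\|+\mu\|h^\sharp\|)$, which is $O(\mu^{-1}\|h^\sharp\|_\mu)$. Elliptic regularity also gives

$$\|v\|_\mu\lesssim\|Pv\|+\mu^2\|v\|. \tag{2.3}$$

**Lemma 2.1.** *Let $Z=Z_1+iZ_2$, where $Z_1,Z_2$ are symmetric operators in a Hilbert space $H$, independent of $x$. For large $\mu$ and regular $H$-valued $v$ with compact support in $B$,*

$$\mu\|\nabla v\|^2+\mu^3\|v\|^2\lesssim\|(Z+P)v\|^2+\mu\int\langle Z_1v,v\rangle_-\,dx+|\operatorname{Re}\langle Z_1v,iZ_2v\rangle|, \tag{2.4}$$

*where $a_-=\max(-a,0)$. Moreover, there is $c_0>0$ such that:*

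*(i) if $Z_1\ge-c_0\mu^2$ and $|\operatorname{Re}\langle Z_1h,iZ_2h\rangle|\le c_0\mu^3\|h\|^2$ for all $h$, then $\|v\|_\mu\lesssim\mu^{1/2}\|(Z+P)v\|$;*

*(ii) for $z\in\mathbb C$, $\|(z+P)^*v\|\lesssim\|(z+P)v\|+(\mu|z|)^{1/2}\|v\|$.*

*The constants depend only on $n$ and the ellipticity constants.*

*Proof.* Let $X=A\nabla\psi$, $Q=X\cdot\nabla\psi$ and $a=a^{nn}(0)$. Then $Z+P=S_1+S_2+O(\mu)$, where

$$S_1=-\operatorname{div}A\nabla-\mu^2Q+Z_1,\qquad S_2=2\mu X\cdot\nabla+2a\mu+iZ_2 .$$

Up to $O(\eta)$, we have $\partial_jX_l=a^{ln}\delta_{jn}$, $\operatorname{div}X=a$, $Q=a$ and $X\cdot\nabla Q=2a^2$. Integration by parts gives

$$\begin{aligned}2\operatorname{Re}\langle S_1v,S_2v\rangle={}&4\mu\Big\|\sum_ja^{jn}\partial_jv\Big\|^2+2\mu\int(2a-\operatorname{div}X)\big(\langle A\nabla v,\nabla v\rangle+\langle Z_1v,v\rangle\big)\\&+2\mu^3\int(\operatorname{div}(QX)-2aQ)|v|^2+2\operatorname{Re}\langle Z_1v,iZ_2v\rangle+O(\eta\mu)\|\nabla v\|^2 .\end{aligned}$$

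Here $2a-\operatorname{div}X=a+O(\eta)$ and $\operatorname{div}(QX)-2aQ=a^2+O(\eta)$. This proves (2.4), even with $\|S_1v\|^2+\|S_2v\|^2$ added on the left.

For (i), absorb the last two terms of (2.4). Since $Z_1+\mu^2\ge0$ commutes with $\operatorname{div}A\nabla$,
$$\|\operatorname{div}A\nabla v\|\le\|(-\operatorname{div}A\nabla+Z_1+\mu^2)v\|\le\|S_1v\|+C\mu^2\|v\|.$$
For (ii), use $(z+P)^*=S_1-S_2+O(\mu)$. ∎

## 3. The case of zero source

**Proposition 3.1.** *If $f=0$ on $B$, then $u=0$ on $(0,T)\times O_{d/2}$ for small $d$. No Gevrey hypothesis is needed.*

*Proof.* Let $0<T_1<T_2<T$, and let $\phi\in C_c^\infty(-1,1)$ have $L^2$ norm $1$. Put

$$\bar w(t)=e^{-d\mu(t-T_1)_+/(T_2-T_1)},\qquad w=(\bar w-e^{-d\mu})_+,\qquad w_r(t)=\mu^{1/2}\phi(\mu(t-r))w(t).$$

On $H=L^2(\mathbb R)$, the operator $Z=\Phi(\partial_t)$ is a Fourier multiplier with nonnegative real part. So Lemma 2.1(i) applies. Also

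$$[Z,w_r]h(t)=\sum_i\frac{q_i\alpha_i}{\Gamma(1-\alpha_i)}\int_0^\infty\frac{w_r(t)-w_r(t-z)}{z^{1+\alpha_i}}\,h(t-z)\,dz.$$

The numerator has $L^2(dr)$ norm $\lesssim\min(1,\mu z)\bar w(t-z)$. Hence $\|[Z,w_r]h\|_{L^2(dr\,dt)}\lesssim\mu^\alpha\|\bar wh\|$.

Apply Lemma 2.1(i) to $w_ru^\sharp$, freezing $A$ at the point of $[0,T]$ nearest $r$. Mollification in $t$ justifies this. Freezing changes $A$ by $O(1/\mu)$ on the support. Taking $L^2$ norms in $r$ gives

$$\|wu^\sharp\|_\mu\lesssim\mu^{-1/2}\|wu^\sharp\|_\mu+\mu^{1/2+\alpha}\|wu^\sharp\|+\mu^Ce^{-d\mu/2}.$$

The first two terms are absorbed. Letting $\mu\to\infty$ gives $u=0$ on $(0,T_1)\times O_{d/2}$, and $T_1<T$ is arbitrary. ∎

This proves Theorem 1(c). For (a) and (b), it remains to show that $f=0$ near $0$. This occupies §§4–6.

## 4. A wave equation with memory

Write the expansions at $t=0$ as $L(t)\sim\sum t^jL_j$ and $R\sim\sum t^jR_j$. For $j\ge1$, the coefficients of $L_j$ and the functions $R_j,R_{j+1}$ are bounded on $B$ by $m_j:=(Cj^\beta)^j$.

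From now on $A=A(0,\cdot)$ and $L_0=\operatorname{div}A\nabla+\ell$, with $\ell$ of first order. Extend $A$ to a uniformly elliptic Lipschitz matrix on $\mathbb R^n$. Extend $f$, $\ell$, and $L_j,R_j$ for $j\geq1$, by zero outside $B$.

### 4.1 Multiplication by $t$

In the variable $\zeta=p^{\alpha/2}$ we have $k=\Phi(p)^{1/2}=q_1^{1/2}\zeta(1+O(|\zeta|^{-c}))$. So there is a holomorphic inverse $p(k)$ for large $|k|$ with $|\arg k|<3\pi/4$, taking values on the Riemann surface of the logarithm. It satisfies $|p|\asymp|k|^{1+\beta}$ and $|p'|\asymp|k|^\beta$.

On Laplace transforms divided by $\hat\varrho$, multiplication by $t$ becomes

$$\Theta=\hat\varrho^{-1}(-\partial_p)\hat\varrho=\kappa(k)\partial_k+\kappa_1(k),\qquad |\kappa|+|k\kappa_1|\lesssim|k|^{-\beta}.$$

Fix $\theta=10^{-3}$. Let $\delta_0\le\theta/20$ be a sufficiently small constant depending only on the equation. Suppose $|\arg k|\le2\pi/3$ and $1\le j\le10\delta_0|k|$. Applying Cauchy's inequality $j$ times on discs of radius $1$ gives, for holomorphic $h$,

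$$m_j\|\Theta^jh(k)\|\le\epsilon_j(k)\sup_{|k'-k|\le j}\|h(k')\|,\qquad\epsilon_j(k)=\Big(\frac{Cj}{|k|}\Big)^{\beta j}\lesssim|k|^{-\min(j,3)}e^{-4j}. \tag{4.1}$$

For $J\le10\delta_0|k|$, define the residual

$$\mathcal R_Jh=(k^2-L_0)h-\sum_{j=1}^JL_j\Theta^jh-(1+r_J)f,\qquad r_J=\sum_{j=1}^JR_j\Theta^j1=O(|k|^{-1}).$$

Now regard $k$ as the Laplace variable of a new time $\tau\geq0$. Then $\Theta$ is built from multiplication by $\tau$ and causal convolutions, so it acts on functions on any interval $(0,\tau_0)$. Write $Ih(\tau)=\int_0^\tau h$.

**Lemma 4.1.** *Let $\tau_0$ be small. For $j\ge1$, $\gamma\ge0$ and every nonincreasing weight $E\ge0$,*

$$m_j\|Ee^{-\gamma\tau}\Theta^jh\|_{L^2(0,\tau_0)}\le C\tau_0^\beta e^{-j}(1+\gamma\tau_0)^{1-\beta}\|Ee^{-\gamma\tau}Ih\|_{L^2(0,\tau_0)}. \tag{4.2}$$

*Proof.* Let $\tilde\Theta=k^{-1}\Theta k$, so that $\Theta^j=(k\tilde\Theta)\tilde\Theta^{j-1}I$. Put $\gamma'=\gamma+j/\tau_0$. With the weight $e^{-\gamma'\tau}$, Plancherel's theorem bounds $\tilde\Theta$ by $C\tau_0\gamma'^{-\beta}$ and $k\tilde\Theta$ by $C\tau_0\gamma'^{1-\beta}$. Changing the weight to $e^{-\gamma\tau}$ costs $e^j$. For $E=1$, the resulting constant is at most

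$$j\tau_0^{-1}(C\tau_0^{1+\beta})^j(1+\gamma\tau_0/j)^{1-\beta j}.$$

This gives (4.2), because $1-\beta j\le(1-\beta)j$ and $(1+\gamma\tau_0/j)^j\ge1+\gamma\tau_0$. By causality the same bound holds on each subinterval $(0,\tau')$. Writing $E^2$ as a superposition of indicators of such intervals gives the general case. ∎

By (4.2), the series

$$M=\sum_{j\ge1}L_j\Theta^j,\qquad r=\sum_{j\ge1}R_j\Theta^{j-1}\check\kappa_1$$

converge geometrically. Here $\check\kappa_1$ is the continuous function with Laplace transform $\kappa_1=\Theta1$, and $r\in L^2(0,\tau_0;L^\infty)$. For small $\tau_0$ we solve

$$y''-L_0y=My+rf\ \text{ on }(0,\tau_0)\times\mathbb R^n,\qquad y(0)=0,\quad y'(0)=f, \tag{4.3}$$

in the space of $y\in C H^1\cap C^1L^2$ with $Iy\in CH^2$. Indeed, the solution of $y''-\operatorname{div}A\nabla y=h$ with these initial data has norm $\lesssim\|f\|+\|h\|_{L^1L^2}$ in this space. This follows from the energy inequality and the identity $\operatorname{div}A\nabla Iy=y'-f-Ih$. By (4.2), the contraction principle applies.

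### 4.2 The wave vanishes on $\omega$

We use two standard consequences of the Phragmén–Lindelöf and Paley–Wiener theorems.

- If the Laplace transform of a distribution supported in $[b,\infty)$ is holomorphic and bounded by $C|k|^m$ on $\operatorname{Re}k\ge a>0$, then it is bounded there by $C|k|^me^{-b(\operatorname{Re}k-a)}$.
- A compactly supported function on $[0,\infty)$ whose transform is $O(e^{-b\lambda})$ as $\lambda\to+\infty$ vanishes on $(0,b)$.

Let $U$ be the Laplace transform of $\chi y$, where $\chi(\tau)$ is smooth, equals $1$ on $[0,\tau_0/2]$ and vanishes near $\tau_0$. Integration by parts gives $\|U(k)\|_{H^2}\lesssim1+|k|$ for $\operatorname{Re}k\ge0$. With $J=\lfloor\delta_0\lambda\rfloor$, we claim that

$$\|\mathcal R_JU(k)\|\lesssim e^{-c\lambda}\qquad(\operatorname{Re}k\ge\lambda/2,\ |k|\le3\lambda). \tag{4.4}$$

By (4.1), $\mathcal R_JU=O(|k|^3)$ on $\operatorname{Re}k\ge\lambda/4$, uniformly in $\lambda$. On $\tau<\tau_0/2$, its inverse transform consists of the terms with $j>J$ in $My+rf$. These are $O(e^{-J})$ in $L^2$. The first fact above bounds the remaining part, which proves (4.4).

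**Lemma 4.2.** *We have $y(\tau,x)=0$ for small $\tau$ and $x\in\omega$ near $0$.*

*Proof.* Let $U_0(k)=\hat\varrho(p)^{-1}\int_0^Te^{-pt}u\,dt$, where $p=p(k)$. Choose $c_1\le1/2$ so that $|\arg p|\le\pi/4$ on the disc $|k-\lambda|\le c_1\lambda$. We may assume $\delta_0\le c_1/2$.

Transform (2.1). Truncating at $t=T$ produces errors $O(e^{CJ\log J-c|p|})$. The remainders of the Gevrey expansions after the term $t^J$ contribute at most

$$\lambda^CC^J(J+1)!^\beta\sup_{t>0}t^{J+1}e^{-t\operatorname{Re}p}\le\lambda^C(C\delta_0^{1+\beta})^J.$$

So $\mathcal R_JU_0=O(e^{-c\lambda})$ in $L^2(B)$ on this disc.

Take $\phi\in C_c^\infty(B)$ equal to $1$ near $0$. For small $c_2>0$, coercivity and elliptic regularity give
$$\|e^{-c_2\lambda|x|^2}h\|_\lambda\lesssim\|e^{-c_2\lambda|x|^2}(k^2-L_0)h\|$$
for $h$ supported in $B$. Put $e(k)=\|e^{-c_2\lambda|x|^2}\phi\,(U-U_0)(k)\|_\lambda$, which is $O(\lambda^C)$ on the disc. By (4.1) and (4.4),

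$$e(k)\lesssim\sum_{j\le J}\epsilon_j(k)\sup_{|k'-k|\le j}e(k')+e^{-c\lambda}\qquad(|k-\lambda|\le c_1\lambda/2).$$

Therefore $e_*=\sup_{|k-\lambda|\le c_1\lambda}e^{-|k-\lambda|}e(k)$ satisfies $e_*\lesssim\lambda^{-1}e_*+e^{-c\lambda}$. Hence $U(\lambda)-U_0(\lambda)=O(e^{-c\lambda})$ on a smaller ball. Since $U_0=0$ on $\omega$, the second fact above finishes the proof. ∎

Shrink $B$ and $\tau_0$ so that $y=0$ on $(0,\tau_0)\times(\omega\cap B)$, and redefine $\chi$ and $U$ accordingly. Estimates (4.2) and (4.4) remain valid.

## 5. Analyticity away from $\tau=0$

**Lemma 5.1.** *There are $\delta_1>0$ and $\Lambda\ge1$ such that, for every small $d$,*

$$\|U^{(N)}((1\pm i)\lambda)\|_{H^2(O_d)}\le C_d\,N!\,\lambda^{-N}e^{-N/20}\qquad\text{whenever }40\Lambda d\le N/\lambda\le\delta_1. \tag{5.1}$$

*Proof.* Put $k=(1\pm i+\zeta)\lambda$ and expand $U=\sum u_N\zeta^N$. Cauchy's inequality gives $\|u_N\|_{H^2}\lesssim\lambda$. By (4.4), the coefficients of $\mathcal R_JU$ are $O(2^Ne^{-c\lambda})$. The functions $\kappa,\kappa_1,r_J$ are holomorphic on $|\zeta|\le1.3$ and satisfy their stated bounds there.

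Let $N_0=\lfloor\delta_1\lambda\rfloor$. Define weights on $\mathbb Z$ by $w_0=1$ and $w_{N+1}=e^{a_N}w_N$. Here $a_N=1/10$ for $N\le N_0$, $a_N=-1/10$ for $N\ge2N_0$, and $a_N$ is affine in between. Then

$$w_N\le\min(e^{N/10},e^{N_0/5}),\qquad w_N=e^{N/10}\ \ (N\le N_0),\qquad w_N\le1\ \ (N\ge4N_0).$$

Let $H$ be the sequence space with norm $(\sum w_N^2|h_N|^2)^{1/2}$, and let $S$ be the right shift. Multiplication by $k^2$ is $Z=\lambda^2(1\pm i+S)^2$. Since $[S^*,S]$ is diagonal with entries $O(1/N_0)$,
$$\|Z\|\lesssim\lambda^2,\qquad\|[Z^*,Z]\|\lesssim\lambda^3/\delta_1.$$
So Lemma 2.1(i) applies with $\mu=\Lambda\lambda$, once $\Lambda$ is large in terms of $\delta_1$.

Use a fixed cutoff $\chi_{d_0}$. Let $v_N=u_N^\sharp$ for $0\le N\le4N_0$, and $v_N=0$ otherwise. Choose $\delta_1$ so small that the factor $2^{4N_0}e^{N_0/5}$ is dominated both by the decay in (4.4) and by $e^{-d_0\lambda/2}$. Then the residual and the cutoff errors contribute $O(\lambda^C)$ to $\|(Z+P)v\|$. So do the source $(1+r_J)f$ and the two entries created by truncation. The term $\ell U$ contributes $O(\mu^{-1}\|v\|_\mu)$.

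For the memory terms, put $|h|_m^2=\sum_{N\le m}w_N^2\|h_N\|^2$. The Taylor coefficients of $\kappa$ and $\kappa_1$ are $O(\lambda^{-\beta}1.3^{-N})$, and $\|S\|\le e^{1/10}<1.3$. Also $(\partial_kh)_N=(N+1)h_{N+1}/\lambda$. Hence $|\Theta h|_m\le C\lambda^{-\beta}|h|_{m+1}$ for $m\le\lambda$, with $C$ independent of $\delta_0,\delta_1$. The memory terms therefore contribute at most

$$C\sum_{j\le J}(Cj/\lambda)^{\beta j}\big(\|v\|_\mu+\lambda^C\big)\lesssim\lambda^{-1}\|v\|_\mu+\lambda^C.$$

Lemma 2.1(i) now gives $\|v\|_\mu\lesssim\lambda^C$. For $d\le d_0/2$ and $N\le N_0$, it follows that $\|u_N\|_{H^2(O_d)}\lesssim\lambda^Ce^{\Lambda\lambda d-N/10}$. This implies (5.1). ∎

**Lemma 5.2.** *For $41\Lambda d<a<\min(\delta_1,\tau_0)/4$, the function $y$ extends holomorphically to $|\tau-a|<a/200$, with values in $H^2(O_d)$.*

*Proof.* Put

$$y_N(\tau;a)=\frac{(-\tau)^{-N}}{2\pi i}\int_{(1-i)N/a}^{(1+i)N/a}e^{k\tau}U^{(N)}(k)\,dk.$$

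Let $k=(1\pm i)N/a'$, with $a'\in[40\Lambda d,\delta_1]$ and $|\tau/a'-1|\le1/100$. By (5.1) and Stirling's formula,

$$\|\tau^{-N}e^{k\tau}U^{(N)}(k)\|_{H^2(O_d)}\lesssim e^{-N/50}. \tag{5.2}$$

After one integration by parts, $y_{N+1}-y_N$ consists of endpoint values and integrals along the rays $\arg k=\pm\pi/4$, all covered by (5.2). So $y_N(\cdot;a)$ converges uniformly on the disc to a holomorphic function.

For real $\tau$ in the disc, (5.2) also gives $y_N(\tau;a)-y_N(\tau;\tau)\to0$. Finally,

$$y_N(\tau;\tau)=\int_0^\infty(ze^{1-z})^N\,\frac{\sin N(1-z)}{\pi(1-z)}\,(\chi y)(\tau z)\,dz.$$

The kernel has total mass tending to $1$. To see this, substitute $N(1-z)$ as the variable and use the monotonicity of $ze^{1-z}$ on each side of $1$. Moreover, $\chi y$ is Lipschitz with values in $L^2$, and $\int(ze^{1-z})^Ndz\to0$. Hence $y_N(\tau;\tau)\to y(\tau)$. ∎

Fix $\tau_2<\min(\delta_1,\tau_0)/8$. Take $d$ so small that $\tau_1:=100\Lambda d\le\tau_2/4$. Then $y$ is holomorphic near $\{\tau_1\le|\tau|\le\tau_2,\ |\arg\tau|\le\theta\}$, and its extension still vanishes on $\omega$.

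Let $\mathcal C_\pm$ be the path that follows $[0,\tau_1]$, then the circular arc to $\tau_1e^{\mp i\theta}$, then the segment to $\tau_2e^{\mp i\theta}$. Define

$$U^\pm(k)=\int_{\mathcal C_\pm}e^{-k\tau}y\,d\tau,\qquad\mathcal S_\pm=\{|k|\ge1,\ 0\le\pm\arg k\le\tfrac\pi2+\tfrac\theta2\}.$$

Write $k=\rho+i\sigma$. Spatial norms in the next lemma are over $O_d$.

**Lemma 5.3.** *(i) On $\mathcal S_\pm$, $\|U^\pm\|_{H^2}\lesssim|k|e^{\tau_1\rho_-}$. On each vertical half-line in $\mathcal S_\pm\cap\{|\sigma|\ge1\}$, the functions*
$$\|kU^\pm\|,\qquad\|U^\pm\|_{H^1},\qquad\|k^{-1}U^\pm\|_{H^2},\qquad\|(k^2-L_0)U^\pm-f\|$$
*have $L^2(d\sigma)$ norm $\lesssim e^{\tau_1\rho_-}$.*

*(ii) If $d$ is small enough, then $\|\mathcal R_JU^\pm(k)\|\lesssim e^{-c|k|}$ for $|\arg k\mp\pi/2|\le\theta/4$, where $J=\lfloor\delta_0|k|\rfloor$.*

*Proof.* (i) On the arc, $\operatorname{Re}(k\tau)\ge-\tau_1\rho_-+|\sigma||\operatorname{Im}\tau|$. On the last segment, $\operatorname{Re}(k\tau)\ge c|k||\tau|$. Up to exponentially small endpoint terms, the four expressions are the transforms along $\mathcal C_\pm$ of $y'$, $y$, $Iy$ and $y''-L_0y$. Use Plancherel's theorem on $[0,\tau_1]$. The arc contributes $O(e^{\tau_1\rho_-}/|\sigma|)$. The pointwise bound follows from the formula with $Iy$.

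(ii) Take the upper sign and $J=\lfloor\delta_0\lambda\rfloor$. By (i) and (4.1), $\mathcal R_JU^+=O(e^{3\tau_1\lambda})$ on
$$\{\lambda/2<|k|<2\lambda,\ \pi/8<\arg k<\pi/2+\theta/3\}.$$
By Cauchy's theorem, $U^+-U=O(e^{-c\tau_2|k|})$ in $H^2$ for $0\le\arg k\le\pi/3$. With (4.4), this gives $\mathcal R_JU^+=O(e^{-c\lambda})$ on the disc $|k-\lambda e^{i\pi/4}|\le\lambda/10$. The exponent $c$ is independent of $d$. When $\tau_1$ is small enough, the two-constants theorem gives the claim at $|k|=\lambda$. ∎

## 6. End of the proof of Theorem 1

Two constants $C_0,K\ge1$ will appear. Both depend only on Lemma 2.1. We choose the remaining parameters in this order:

1. $\varepsilon=1/(4C_0)$ and $\delta=\min(\varepsilon\theta/10,\,1/(400\Lambda))$;
2. $\tau_2$ small, with $8\tau_2^3\le\varepsilon$;
3. $d$ so small that Lemma 5.3 holds and $\tau_1\le\delta/(8K^2)$.

We use the cutoff $\chi_d$ and let $\mu\to\infty$. The symbol $\mathfrak e$ denotes any quantity that is $O(e^{-c\mu})$ for some $c>0$. Put
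$$\gamma=\mu^{\alpha/2},\qquad\text{so that}\qquad\mu\gamma^{-\beta}=\gamma=o(\mu^{1/2}).$$

Let
$$\mathcal E(z)=\pi^{-1/2}\int_z^{z+\infty}e^{-w^2}dw,\qquad E(\tau)=\mathcal E\big(\mu^{1/2}(\tau^2-\tau_2^2/2)\big).$$
We have $|\mathcal E(z)|\le e^{(\operatorname{Im}z)^2}\mathcal E(\operatorname{Re}z)$ and $\mathcal E(z)+\mathcal E(-z)=1$. On the real axis, $(\log\mathcal E)'=O(1+|z|)$ and the next two derivatives are bounded. Thus $E$ is even and decreases on $[0,\infty)$, and $g=\log E$ satisfies

$$|g'|\lesssim\tau_2^3\mu,\qquad|g''|\lesssim\tau_2^2\mu,\qquad|g'''|\lesssim\mu^{3/2}\qquad(|\tau|\le\tau_2) \tag{6.1}$$

with absolute constants, for large $\mu$.

Let $\phi(\tau)$ be a smooth cutoff equal to $1$ on $[0,0.9\tau_2]$ and vanishing near $\tau_2$. Where $\phi\neq1$, both $E$ and $E'$ are $\mathfrak e$. Put $\tilde y=e^{-\gamma\tau}y^\sharp$. Let $v$ be the odd extension of $\phi E\tilde y$ to $\tau\in\mathbb R$, and set

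$$\mathcal N=\|v'\|+\|\nabla v\|+\mu\|v\|,$$

with norms in $L^2(\mathbb R\times B)$. We will show that $\mathcal N=\mathfrak e$.

### Step 1. The source and the initial velocity

Let $F_0=(\partial_\tau^2+P)y^\sharp$ and $\mathcal F=\|Ee^{-\gamma\tau}F_0\|_{L^2((0,\tau_2)\times B)}$. The energy inequality on $(0,1/\mu)$, for the energy $\|y^{\sharp\prime}\|^2+\|A^{1/2}\nabla y^\sharp\|^2+\mu^2\|y^\sharp\|^2$, gives

$$\|f^\sharp\|\lesssim\mu^{1/2}\mathcal N+\mu^{-1/2}\mathcal F.$$

The function $Y=Iy^\sharp$ satisfies $PY=f^\sharp-y^{\sharp\prime}+IF_0$. With the weight $Ee^{-\gamma\tau}$, the operator $I$ has norm at most $1/\gamma$. So (2.3) gives

$$\|Ee^{-\gamma\tau}Y\|_\mu\lesssim\mu\gamma^{-1}\mathcal N+\gamma^{-1/2}\|f^\sharp\|+\gamma^{-1}\mathcal F+\mathfrak e.$$

Finally, $F_0=(\ell y+My+rf)^\sharp+\mathfrak e$, and $\|e^{-\gamma\tau}r\|_{L^2L^\infty}\to0$. By (4.2),

$$\mathcal F\lesssim\mathcal N+\gamma^{1-\beta}\|Ee^{-\gamma\tau}Y\|_\mu+o(1)\|f^\sharp\|+\mathfrak e.$$

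Combining the three inequalities yields

$$\mathcal F\le o(\mu^{1/2})\mathcal N+\mathfrak e,\qquad\|f^\sharp\|\lesssim\mu^{1/2}\mathcal N+\mathfrak e. \tag{6.2}$$

### Step 2. Low frequencies

Apply (2.4) with $Z=(\partial_\tau-g')^2$, so that $Z_1=\partial_\tau^2+g'^2$ and $iZ_2=-2g'\partial_\tau-g''$. This is justified by mollifying $v/E$ in $\tau$. We have $\langle Z_1v,v\rangle\ge-\|v'\|^2$ for each $x$, and

$$\operatorname{Re}\langle Z_1v,iZ_2v\rangle=\int\big(2g''|v'|^2+g'''\operatorname{Re}(v'\bar v)+2g'^2g''|v|^2\big).$$

By (6.1), this is $O\big(\mu\|v'\|^2+(\tau_2^8\mu^3+\mu^2)\|v\|^2\big)$. For small $\tau_2$, the terms in $\|v\|^2$ are absorbed.

Since $\tilde y(0)=0$, odd reflection creates no singular term at $\tau=0$. Hence $\|(Z+P)v\|\lesssim\mathcal F+\gamma\mathcal N+\mathfrak e$. By (6.2),

$$\mathcal N\le C_0\|v'\|+o(1)\mathcal N+\mathfrak e. \tag{6.3}$$

It remains to bound the part of $v'$ at frequencies $|\sigma|\ge2\varepsilon\mu$.

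### Step 3. The continued transform

Define
$$\Gamma=\{i\sigma:|\sigma|\ge2\varepsilon\mu\},\qquad\Sigma=\{\operatorname{dist}(k,\Gamma)<\delta\mu\},\qquad\Sigma'=\{\operatorname{dist}(k,\Gamma)<\delta\mu/2\}.$$
For $\pm\operatorname{Im}k>0$, put

$$V(k)=U^\pm(k+\gamma)^\sharp,\qquad F(k)=(k^2+P)V(k)-f^\sharp,\qquad D(k)=V(k)-V(-k).$$

For $k\in\Sigma$, Lemma 5.3 applies at $k+\gamma$. The term $f^\sharp$ cancels in the equation for $D$:

$$(k^2+P)D=G,\qquad G(k):=F(k)-F(-k). \tag{6.4}$$

We claim that, uniformly for $0\le\rho\le\delta\mu$,

$$kV(k)-\int_0^\infty e^{-k\tau}v'\,d\tau=\mathfrak e\qquad\text{in }L^2(\{|\sigma|\ge\varepsilon\mu\}\times B). \tag{6.5}$$

Up to $\mathfrak e$, the two terms are $\int_{\mathcal C_\pm}e^{-k\tau}\tilde y'$ and $\int_0^{\tau_2}e^{-k\tau}(E\tilde y)'$. Deform the second path into $\mathcal C_\pm$ followed by the arc from $\tau_2e^{\mp i\theta}$ to $\tau_2$.

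For $|\tau|\le\tau_1$, both $E-1$ and $E'$ are $\mathfrak e$. On the outer arc, both $E$ and $E'$ are $\mathfrak e$. These parts are handled by Plancherel's theorem on $[0,\tau_1]$, and by $\int|e^{-k\tau}||d\tau|\lesssim1/|\sigma|$ on the arcs. On the remaining segment, $8\tau_2^3\le\varepsilon$ gives
$$(1+|E|+|E'|)|e^{-k\tau}|\lesssim\mu\, e^{\mu(\operatorname{Im}\tau^2)^2-|\sigma||\operatorname{Im}\tau|}\le\mu\, e^{-|\sigma||\operatorname{Im}\tau|/2}.$$
This proves (6.5).

### Step 4. A Bergman-space estimate

Set

$$W(k)=\exp\Big(-\frac{\operatorname{dist}(k,\Gamma)^2}{K^2\mu}\Big),\qquad[\![h]\!]^2=\mu^{-1/2}\int_\Sigma\|h(k)\|^2W(k)^2\,d\rho\,d\sigma .$$

Define $[\![h]\!]_\mu$ in the same way using $\|\cdot\|_\mu$.

By Lemma 5.3(i), $[\![kV]\!]$, $[\![k^{-1}V]\!]_\mu$ and $[\![F]\!]$ are finite. The contribution of $\Sigma\setminus\Sigma'$ to each is at most
$$\mu^C\exp\big(\tau_1\delta\mu-\delta^2\mu/(4K^2)\big)=\mathfrak e.$$
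Cutoff errors are also $\mathfrak e$, because $\tau_1\delta\le d/4$.

We claim that

$$[\![kD]\!]\lesssim\mu^{-1/2}[\![F]\!]+\mathfrak e. \tag{6.6}$$

Differentiate (6.4) in $k$ and pair the result with $D$. Lemma 2.1(ii) gives

$$2|k|\|D\|^2\le\|\partial_kG\|\|D\|+C\|\partial_kD\|\big(\|G\|+\mu^{1/2}|k|\|D\|\big).$$

For $k\in\Sigma'$, let $\langle h\rangle$ be the quadratic mean of $\|h\|$ over the disc of radius $K\mu^{1/2}$ centred at $k$. For holomorphic $h$,
$$\|h(k)\|\le\langle h\rangle,\qquad\|\partial_kh(k)\|\le CK^{-1}\mu^{-1/2}\langle h\rangle.$$
Therefore

$$|k|^2\|D(k)\|^2\le\frac CK\big(|k|^2\langle D\rangle^2+\mu^{-1}\langle G\rangle^2\big). \tag{6.7}$$

The same inequality holds for $e^hD$ and $e^hG$, for any scalar holomorphic $h$, because this pair also satisfies (6.4).

The squared distance to a ray differs from its linearization at $k$ by at most $|k'-k|^2$. So we can choose $h$ affine with $e^{-1}\le W/|e^h|\le e$ on the disc. Thus (6.7) holds with the weight $W$ inserted, and $C$ is still independent of $K$. Integrating over $k\in\Sigma'$ gives
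$$[\![kD]\!]^2\le CK^{-1}\big([\![kD]\!]^2+\mu^{-1}[\![F]\!]^2\big)+\mathfrak e.$$
Fixing $K\geq2C$ proves (6.6).

### Step 5. Closing the estimates

On $\Sigma\cap\{\rho>0\}$, use (6.5), Plancherel's theorem and $W\le e^{-\rho^2/(K^2\mu)}$. On the other half, use $V(k)=D(k)+V(-k)$. This gives

$$[\![kV]\!]\lesssim[\![kD]\!]+\mathcal N+\mathfrak e. \tag{6.8}$$

Up to cutoff errors,

$$F=-(2\gamma k+\gamma^2)V+\Big(\ell U^\pm+\sum_{j=1}^JL_j\Theta^jU^\pm+r_Jf+\mathcal R_JU^\pm\Big)^\sharp(k+\gamma),$$

where $J=\lfloor\delta_0|k+\gamma|\rfloor$. We estimate these terms on $\Sigma'$.

- The residual contributes $\mathfrak e$, by Lemma 5.3(ii).
- The term $r_Jf$ contributes $O(\mu^{-1/2}\|f^\sharp\|)$.
- By interpolation, the term $\ell U^\pm$ contributes $O([\![kV]\!]+[\![k^{-1}V]\!]_\mu)$.
- For the memory terms with $j\le\delta\mu/4$, apply (4.1) to $(\partial^\nu U^\pm)^\sharp$, $|\nu|\le2$. Bound the supremum over the disc of radius $j$ by the quadratic mean over the disc of radius $2j$. That disc lies in $\Sigma$, and on it $W$ differs from its central value by a factor at most $e^{2j}$. Since $\epsilon_j\lesssim|k|^{-1}e^{-4j}$, these terms contribute $O([\![k^{-1}V]\!]_\mu)+\mathfrak e$.
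- For $j>\delta\mu/4$, (4.1) and Lemma 5.3(i) bound the $j$-th term by $C|k|^{-2}e^{-4j+\tau_1(\delta\mu+j)}$. These terms contribute $\mathfrak e$.

Consequently

$$[\![F]\!]\lesssim\gamma[\![kV]\!]+[\![k^{-1}V]\!]_\mu+\mu^{-1/2}\|f^\sharp\|+\mathfrak e.$$

By (2.3) and the definition of $F$,

$$[\![k^{-1}V]\!]_\mu\lesssim[\![kV]\!]+\mu^{-1/2}\|f^\sharp\|+\mu^{-1}[\![F]\!].$$

With (6.2) and (6.8), these give $[\![F]\!]\lesssim\gamma([\![kD]\!]+\mathcal N)+\mathfrak e$. Since $\gamma=o(\mu^{1/2})$, (6.6) yields

$$[\![kD]\!]\le o(1)\mathcal N+\mathfrak e.$$

The function $v'$ is even. So by (6.5), its Fourier transform on $|\sigma|\ge2\varepsilon\mu$ equals $i\sigma D(i\sigma)+\mathfrak e$. The mean value inequality on discs of radius $\mu^{1/2}$ gives $\|kD\|_{L^2(\Gamma)}\lesssim[\![kD]\!]$. Hence

$$\|v'\|\le2\varepsilon\mu\|v\|+o(1)\mathcal N+\mathfrak e.$$

Insert this into (6.3). Since $2\varepsilon C_0=1/2$, we get $\mathcal N=\mathfrak e$. By (6.2),
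$$\|e^{\mu\psi}\chi_df\|\lesssim e^{-c\mu}.$$
Letting $\mu\to\infty$ shows that $f=0$ near $0$. Proposition 3.1, applied on a smaller ball, completes the proof of Theorem 1. ∎

## 7. The counterexamples

### Proof of Theorem 2

Under fractional diffusion, a mode of frequency $\xi$ decays only like $(1+\xi^2t^\alpha)^{-1}$. We construct an approximate solution whose error is much smaller than this, and absorb the error into the coefficients.

**Inverse transforms.** Choose $\varphi\in(\pi/2,\pi)$ with $\alpha\varphi<\pi/2$. For $|\arg p|\le\varphi$ and $|p|\ge1/(2T)$, the function $k=\Phi(p)^{1/2}$ satisfies $|k|\asymp|p|^{\alpha/2}$ and $|\arg k|\le\alpha\varphi/2<\pi/4$.

We invert Laplace transforms along the boundary of $\{|\arg p|<\varphi,\ |p|>r\}$, normally with $r=1/|t|$. The resulting functions are holomorphic for $0<|t|<2T$ in a small sector about the positive axis.

Let $G_\xi$ be the inverse transform of $\Phi/(p(\Phi+\xi^2))$. The contour integral gives $|G_\xi(t)|\lesssim(1+\xi^2|t|^\alpha)^{-1}$. Collapsing the contour onto the negative axis gives

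$$G_\xi(t)=\frac{\xi^2}{\pi}\int_0^\infty e^{-tr}\frac{\operatorname{Im}\Phi(re^{i\pi})}{|\Phi(re^{i\pi})+\xi^2|^2}\frac{dr}r .$$

So $G_\xi$ is positive and decreasing, and $G_\xi(0)=1$. Let $\varrho$ be the decreasing Caputo kernel from §2. As in [VZ],
$$\xi^2G_\xi=-\varrho*G_\xi'\ge\varrho\,(1-G_\xi).$$
Thus $G_\xi(t)\gtrsim(1+\xi^2t^\alpha)^{-1}$ for real $t$. By Cauchy's inequality, for small $c>0$,

$$|G_\xi(t)|\asymp(1+\xi^2|t|^\alpha)^{-1}\quad\text{on }\mathcal T=\bigcup_{0<t_0\le T}\{|t-t_0|<ct_0\}. \tag{7.1}$$

**The approximate solution.** Let $m\ge2$ be a large integer. For small $x>0$, define

$$f(x)=\exp\Big(-\frac1x-\frac{i}{mx^m}\Big),\qquad\xi=x^{-m-1},$$
$$\mathcal Jh=\sum_\pm\int_0^{x^2e^{\pm i\pi/4}}e^{-kz}h(x\pm z)\,dz,\qquad\hat u=\frac{k}{2p}\mathcal Jf.$$

Fix $l\ge0$ and let $h=f^{(l)}/((i\xi)^lf(x))$. On the triangle with vertices $0$, $x^2e^{i\pi/4}$ and $x^2e^{3i\pi/4}$, we have $h(x+z)=(1+O(x))e^{i\xi z(1+O(x))}$. Hence
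$$|h(x+z)-e^{i\xi z}|\lesssim xe^{-\xi|z|/2}.$$
It follows that
$$\Delta(k):=\mathcal Jh-\frac{2k}{k^2+\xi^2}=O\Big(\frac{x}{|k|+\xi}\Big),$$
both in our $k$-sector and in the disc $|k|\le\xi/4$.

By Cauchy's theorem, $\Delta(0)$ is the integral of $h(x+z)$ along the top side of the triangle. It is therefore $O(e^{-\xi x^2/3})$. The Schwarz lemma gives $\Delta(k)=O(x|k|/\xi^2)$ for $c\le|k|\le\xi/4$. So, for all $p$ under consideration,

$$\mathcal Jf^{(l)}=(i\xi)^lf(x)\frac{2k}{k^2+\xi^2}\,(1+O(x)). \tag{7.2}$$

Differentiation and integration by parts give $\partial_x^l\mathcal Jf=\mathcal Jf^{(l)}$ and $\mathcal Jf''=k^2\mathcal Jf-2kf$, up to terms from the endpoints $z=x^2e^{\pm i\pi/4}$. These terms, and each of their $x$-derivatives, are bounded by

$$Cx^{-C}|k|^C|f(x)|\exp(-cx^{1-m}-c|k|x^2). \tag{7.3}$$

Thus $(\Phi-\partial_x^2)\hat u=\Phi f/p+\hat e$, where $\hat e$ obeys (7.3).

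In particular, $\partial_x^l(\hat u-f/p)=O(x^{-C}e^{-1/x}|p|^{-1-\alpha})$. So $u(0)=f$, and $\partial_t\partial_x^lu=O(t^{\alpha-1}x^{-C}e^{-1/x})$. Extended by zero to $x\le0$, the function $u$ is absolutely continuous in $t$. By Plancherel's theorem it is smooth in $x$ with values in $H^\alpha(0,T)$. It satisfies

$$\sum q_i\partial_t^{\alpha_i}u-u_{xx}=e.$$

By (7.1)–(7.3),

$$\partial_x^lu=(i\xi)^lf(x)\,G_\xi(t)\,(1+O(x))\qquad(t\in\mathcal T). \tag{7.4}$$

**The error.** Invert $\hat e$ using the radius $r=\max\big(|t|^{-1},\,c'(x^2/|t|)^{2/(2-\alpha)}\big)$, with $c'$ small. By (7.3),

$$|\partial_x^le|\lesssim x^{-C}|f(x)|\exp\big(-cx^{1-m}-cx^4|t|^{-1/\beta}\big).$$

Put $a=1/(s-1)$. Since $s>2/\alpha$, we have $a<1/\beta$. Choose $m$ with $4a/(m-1)\le1/\beta-a$. For $|t|\le1$, at least one of $x^{1-m}$ and $x^4|t|^{-1/\beta}$ is then at least $|t|^{-a}$. Hence

$$|\partial_x^le|\lesssim|f(x)|\exp(-c/x-c|t|^{-a}). \tag{7.5}$$

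**The coefficients.** Write $h^*(t,x)=\overline{h(\bar t,x)}$. For small $x>0$, define $b,b_0$ by

$$bu_x+b_0u=e,\qquad bu_x^*+b_0u^*=e^*.$$

By (7.4), the determinant is $2i\xi|f|^2G_\xi^2(1+O(x))$. By (7.1), its modulus is at least $cx^C|f|^2$. So $b$ and $b_0$ are holomorphic in $t\in\mathcal T$ and real for real $t$. By (7.5), they and all their $x$-derivatives are $O(\exp(-c/x-c|t|^{-a}))$.

Cauchy's inequality shows that they extend smoothly by zero to $x\le0$ and are flat at $t=0$. It also gives
$$|\partial_t^jb|+|\partial_t^jb_0|\lesssim j!\sup_{t>0}(C/t)^je^{-ct^{-a}}\le C^{j+1}j!^{1+1/a}=C^{j+1}j!^s.$$
The function $\operatorname{Re}u$ is the required solution.

For the source problem, let $\tilde u$ and $\tilde e$ be the inverse transforms of $\hat u/\Phi$ and $\hat e/\Phi$. Then $\tilde u(0)=0$ and
$$\sum q_i\partial_t^{\alpha_i}\tilde u-\tilde u_{xx}=Rf,\qquad R=1+\tilde e/f,$$
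with $R=1$ for $x\le0$. The function $\tilde e$ also satisfies (7.5). So $R\in C^\infty\cap G^s$ and $R_0=1$. ∎

### Proof of Theorem 3

Take a nonzero real $u_1\in C_c^\infty(0,1)$. Put

$$u_0(x)=-\frac1{\Gamma(2/\alpha)}\int_{-\infty}^x(x-z)^{2/\alpha-1}u_1(z)\,dz.$$

This function is smooth, has polynomial growth and vanishes for $x\le0$. Let $k=p^{\alpha/2}$ on $|\arg p|\le\varphi$, where $\pi/2<\varphi<\pi/\alpha$. Define

$$\hat u(p,x)=\frac1{2k}\int_0^\infty e^{-k|x-z|}\big(p^{\alpha-1}u_0(z)+p^{\alpha-2}u_1(z)\big)\,dz.$$

Then $(p^\alpha-\partial_x^2)\hat u=p^{\alpha-1}u_0+p^{\alpha-2}u_1$. Moreover, $\hat u-u_0/p-u_1/p^2=O(|p|^{-1-\alpha})$ as $p\to\infty$, locally uniformly in $x$ and with all $x$-derivatives.

The inverse transform $u$ is therefore real and smooth in $x$ with values in $H^\alpha(0,T)$, and $\partial_t^2u=O(t^{\alpha-2})$ is integrable. It solves $\partial_t^\alpha u=u_{xx}$ with $u(0)=u_0$ and $u_t(0)=u_1$. Finally,

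$$\int_0^\infty e^{-kz}u_0\,dz=-k^{-2/\alpha}\int_0^\infty e^{-kz}u_1\,dz=-p^{-1}\int_0^\infty e^{-kz}u_1\,dz.$$

Hence $\hat u(p,x)=0$ for all $x\le0$. ∎
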